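# The Bost assembly map for proper Banach algebras: injectivity and arbitrary unconditional completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paravicini proved that the Bost assembly map is split surjective for proper Banach algebras and regular unconditional completions. We remove the regularity hypothesis for all groupoids. We prove that the map is bijective for σ-compact étale groupoids, σ-compact totally disconnected groups, and groups acting properly and cocompactly on CAT(0) spaces. For countable groups we also identify the Banach algebraic topological K-theory with Kasparov's, and we prove the Bost conjecture for a-T-menable groups with all nondegenerate Banach algebra coefficients.

## 1. Introduction

Let $G$ be a locally compact Hausdorff groupoid with unit space $X$, Haar system $\lambda$ and a locally compact classifying space $\underline EG$ for proper actions. An *unconditional completion* $\mathcal A(G)$ is the completion of $C_c(G)$ in a submultiplicative norm for which $|f|\le |f'|$ implies $\|f\|\le\|f'\|$. We use the definitions of [L1, L2, P1, P2]. Coefficient algebras $B$ are nondegenerate, that is, $BB$ has dense span. Homomorphisms between them are contractive and equivariant.

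The Bost assembly map is
$$\mu^B_{\mathcal A}\colon K_*^{\rm top,ban}(G,B)\to K_*(\mathcal A(G,B)),\qquad K_0^{\rm top,ban}(G,B)=\varinjlim_Z KK_G^{\rm ban}(C_0(Z),B),$$
where $Z$ runs over the $G$-compact subsets of $\underline EG$. Higher degrees are defined by suspending $B$. The algebra $B$ is *proper* if $B\cong\rho_*\hat B$ for a proper $G$-space $\rho\colon P\to X$ and a $G\ltimes P$-Banach algebra $\hat B$.

### Previous results

Paravicini proved that $\mu^B_{\mathcal A}$ is naturally split surjective if $B$ is proper and $\mathcal A(G)$ is *regular* [P1, Theorem 5.13]. His generalised Green–Julg theorem ([P1, Theorem 4.18 and §5.2], with full proof in [P4]) gives the following.

**(GJ)** If $G$ itself is proper and $X/G$ is compact, then $\mu^B_{L^1}$ is bijective for every $B$.

He later proved a Green–Julg theorem in a different theory, $kk^{\rm ban}$ [P5].

For groups, proper C\*-coefficients and Kasparov's $K^{\rm top}_*$, bijectivity is known [CEM, L1]. That proof uses the Kasparov product, which is not available in $KK^{\rm ban}$. The introductions of [P2, P3] point out how little is known about $K_*^{\rm top,ban}$. I know of no later result giving injectivity for proper Banach coefficients.

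### New results

**Theorem A.** *Let $B$ be proper and let $\mathcal A(G)$ be any unconditional completion. There is a natural isomorphism $K_*(\mathcal A(G,B))\cong K_*(L^1(G,B))$ intertwining the assembly maps. In particular, $\mu^B_{\mathcal A}$ is naturally split surjective.*

Non-regular completions exist. Regularity implies $\|a*f*b\|_\infty\le C_{a,b}\|f\|_{\mathcal A}$ by [P1, (H2) and Proposition 4.12]. This fails for $G=\mathbb Z$ with $\|f\|=\sum 2^n|f(n)|$.

**Theorem B.** *Let $G$ be σ-compact and assume one of the following.*

* **(E)** *There is a proper $G$-space $V$ whose anchor map $V\to X$ is a surjective local homeomorphism.*
* **(C)** *$G$ is a group acting properly, cocompactly and isometrically on a proper CAT(0) space.*

*Then $\mu^B_{\mathcal A}$ is an isomorphism for every proper $B$ and every unconditional completion.*

Condition (E) holds for étale groupoids ($V=G$) and for proper groupoids ($V=X$). It also holds for groups with a compact open subgroup $H$ ($V=G/H$), hence for discrete and totally disconnected groups. Condition (C) holds for $\mathbb R^n$ and for connected semisimple Lie groups with finite centre. I do not prove injectivity outside (E) and (C).

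For discrete groups the method goes beyond proper coefficients.

**Theorem C.** *Let $G$ be a countable discrete group.*

1. *The functor $K_*^{\rm top,ban}(G,\cdot)$ is split exact. It inverts every homomorphism that induces isomorphisms on $K_*(\ell^1(H,\cdot))$ for all finite subgroups $H$.*
2. *For every separable $G$-C\*-algebra $C$, the map $K^{\rm top}_*(G,C)\to K^{\rm top,ban}_*(G,C)$ is an isomorphism.*
3. *If $G$ has a γ-element, then $\mu^B_{\mathcal A}$ is injective for all $B$ and $\mathcal A$. If $G$ is a-T-menable, for instance amenable or free, then $\mu^B_{\mathcal A}$ is an isomorphism for all $B$ and $\mathcal A$.*

To prove Theorem B we show that every class comes from the proper groupoid $G\ltimes P$. For C\*-algebras this step is due to [CEO1] for groups and to [T] for étale groupoids. In place of the Kasparov product we use a Banach version of Paschke duality. The truncation, sheaf and swindle arguments are modelled on [HR, QR, RS, Y], and the reduction to finite subgroups on [CEO2].

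## 2. Proof of Theorem A

**Lemma 2.1.** *Let $a,b\in C_c(G)_+$ and let $K\subset G$ be compact. There is a constant $C$ with $\sup_K(a*f*b)\le C\|f\|_{\mathcal A}$ for all $f\in C_c(G)_+$.*

*Proof.* Let $\lambda_x$ be the image of $\lambda^x$ under inversion, so that
$$(f*\xi)(\gamma)=\int f(\gamma\eta^{-1})\xi(\eta)\,d\lambda_{s(\gamma)}(\eta).$$
Choose $\xi\in C_c(G)_+$ with $\xi\ge b$ and with $\xi\ge\|a\|_\infty$ on $(\operatorname{supp}a)^{-1}K$. The function $I(x)=\int\xi\cdot(f*\xi)\,d\lambda_x$ is continuous, and $a*f*b\le I\circ s$ on $K$.

Choose $h\in C_c(G)_+$ with $h(\gamma\eta^{-1})\ge\xi(\gamma)\xi(\eta)$ whenever $s(\gamma)=s(\eta)$. Then $h*f*\xi\ge (I\circ s)\,\xi$.

Suppose $I(x_0)>t>0$. Take $\theta\in C_c(X)_+$ supported in $\{I>t\}$ with $\theta(x_0)>0$, and put $\xi'=(\theta\circ s)\xi$. Then $\xi'\ne0$ and $h*f*\xi'\ge t\xi'$, so
$$t\|\xi'\|_{\mathcal A}\le\|h\|_{\mathcal A}\|f\|_{\mathcal A}\|\xi'\|_{\mathcal A}.$$
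Hence $I\le\|h\|_{\mathcal A}\|f\|_{\mathcal A}$ everywhere. ∎

*Proof of Theorem A.* By [P1, §5.3.1], $\mathcal A(G,B)$ is the completion of $\Gamma=\Gamma_c(G\ltimes P,r^*\hat B)$ in the seminorm
$$\|\beta\|_{\mathcal A}=\inf\{\|f\|_{\mathcal A}: f\in C_c(G),\ f(\gamma)\ge\sup\nolimits_y\|\beta(\gamma,y)\|\text{ for all }\gamma\}.$$
Fix $\alpha,\alpha'\in\Gamma$. Since $P$ is proper, all products $\alpha*\beta*\alpha'$ are supported in one compact set. Lemma 2.1, applied to majorants, therefore gives
$$\|\alpha*\beta*\alpha'\|_\infty\le C_{\alpha,\alpha'}\|\beta\|_{\mathcal A}.$$

So if $(\beta_n)$ is Cauchy, then $\alpha*\beta_n*\alpha'$ converges uniformly, with supports in a fixed compact set, to an element of $\Gamma$. Thus the image $\bar\Gamma$ of $\Gamma$ satisfies $\bar\Gamma\,\mathcal A(G,B)\,\bar\Gamma\subset\bar\Gamma$. The same estimate shows that the kernel of $\Gamma\to\bar\Gamma$ has cube zero.

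By [P1, Lemma 5.5], a variant of [L1, Lemme 1.7.10], the map between two comparable completions of $\Gamma$ with these two properties is a K-theory isomorphism. Apply this to
$$\mathcal A(G,B)\leftarrow\mathcal B(G,B)\to L^1(G,B),\qquad \|\cdot\|_{\mathcal B}=\max(\|\cdot\|_{\mathcal A},\|\cdot\|_{L^1}).$$
Both maps are natural and commute with assembly [P2, Proposition 6.3]. Finally, $L^1(G)$ is regular, so [P1, Theorem 5.13] gives the splitting. ∎

## 3. Normalising cycles

From now on $G$ is σ-compact. By [P1, §2.2], $\mathcal A(G,\cdot)$ commutes with suspension in K-theory, so it suffices to treat degree $0$. Let $Z$ be a proper $G$-compact space. Every class in $KK_G^{\rm ban}(C_0(Z),B)$ has an image in $K_0^{\rm top,ban}(G,B)$. This image is unchanged by pushing forward along a $G$-map to another such space.

### 3.1 Preliminaries

A *vector* of a pair $E=(E^<,E^>)$ is an element of a fibre of either component. Formulas are written for $E^>$ and are also imposed, in mirror image, on $E^<$. The compact operators $\mathcal K(E)$ are the closed span of the $|\xi\rangle\langle\eta|$ for compactly supported sections $\xi,\eta$. In particular, their fibre norms vanish at infinity on the base.

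The *errors* of an odd operator $T$ on a $C_0(Z)$-$B$-pair are
$$[f,T],\qquad f(T^2-1),\qquad \gamma\mapsto\tilde f(\gamma,\cdot)(\gamma(T)-T),$$
for $f\in C_c(Z)$ and $\tilde f\in C_c(G\times_XZ)$. The last of these is an operator on $r^*E$. We use three known facts.

* $(E,T)$ is a cycle exactly when its errors are compact [P2, Proposition 3.13].
* Adding an odd operator $S$, with $fS$ and $Sf$ compact for all $f$, gives a homotopic cycle [P2, Lemma 3.19].
* The Haar integral of a compactly supported compact operator on $r^*E$ is compact [P1, proof of Proposition 3.5].

Suppose that $C_0(Z_x)$ acts contractively on a Banach space and $T$ is a bounded operator there. Apply Grothendieck's inequality [Pi] to the forms $(f,g)\mapsto\ell(fTg\xi)$, with $\ell$ a functional. This gives
$$\Big\|\int f_\omega Tg_\omega\,d\omega\Big\|\le2\|T\|\,\Big\|\int|f_\omega|^2d\omega\Big\|_\infty^{1/2}\Big\|\int|g_\omega|^2d\omega\Big\|_\infty^{1/2}.\tag{1}$$

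The next lemma is a variant of Paravicini's mapping cylinder criterion [P2, Theorem 3.20]. Let $j\colon E'\to E$ consist of contractive maps on both components that preserve brackets, gradings and all actions. Call operators $k'$ on $E'$ and $k$ on $E$ *jointly compact* if $(k',k)$ is a norm limit of pairs $\big(\sum|\xi_i\rangle\langle\eta_i|,\ \sum|j\xi_i\rangle\langle j\eta_i|\big)$.

**Lemma 3.1.** *Let $(E,T_t)$, $0\le t<1$, be a bounded norm-continuous path of cycles, and let $T'$ be an odd operator on $E'$. Suppose that $T_tj\xi\to jT'\xi$ uniformly as $t\to1$ for every compactly supported section $\xi$. Suppose also that each error of $T_t$ is constant for $t$ near $1$ and jointly compact with the corresponding error of $T'$. Then $(E',T')$ is a cycle homotopic to $(E,T_0)$.*

*Proof.* The spaces $\{(e,e')\in E_x[0,1]\times E'_x: e(1)=je'\}$, with the maximum norm, form a nondegenerate $B[0,1]$-pair with ends $E$ and $E'$. The operators $T_t$ and $T'$ define an operator on it. Each error of this operator is the sum of a constant jointly compact pair and a norm-continuous path of compact operators vanishing near $1$. The first summand is compact, using the constant sections $(j\xi_i,\xi_i)$ and $(j\eta_i,\eta_i)$. The second is compact by a partition of unity on $[0,1)$. ∎

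In particular, cycles whose errors vanish are null-homotopic, and passing to equivalent norms does not change the class of a cycle.

### 3.2 Summable modules

For $f\in C_c(Z)$ and $\gamma\in G^x$, define $f_\gamma(z)=f(\gamma^{-1}z)$ on $Z_x$. Fix $c,d\in C_c(Z)_+$ with $\int c_\gamma^2\,d\lambda^x(\gamma)=1$, $dc=c$ and $d\le1$. For a vector $\xi$ over $x$ put
$$\|\xi\|_1=\int\|c_\gamma^2\xi\|\,d\lambda^x(\gamma).$$
Call $\xi$ *compactly supported* if it lies in $C_c(Z_x)E_x$. Then $\xi=\int c_\gamma^2\xi\,d\lambda^x(\gamma)$, so $\|\xi\|\le\|\xi\|_1$.

Let $K\subset Z$ be compact. If $c_{\gamma'}$ does not vanish on $\gamma K$, then $\gamma^{-1}\gamma'$ lies in a compact set depending only on $K$. By invariance of $\lambda$,
$$\|f\xi\|_1\le C_K\|f\xi\|\quad\text{whenever $f$ is supported in a translate of }K.\tag{2}$$

Now let $\rho\colon P\to X$ be any locally compact $G$-space, not necessarily proper. Let $B=\rho_*\hat B$ and $\Omega=P\times_XZ$.

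A **module** is a nondegenerate $G\ltimes P$-Banach $\hat B$-pair $E$ with a continuous equivariant field of nondegenerate contractive representations of $C_0(Z_{\rho(y)})$ on $E_y$. We require it to be *summable*: $\|\xi\|_1\le C_E\|\xi\|$ for all vectors $\xi$.

Operator norms are suprema over $y\in P$, so $C_b(\Omega)$ acts contractively on a module. From $S\xi=\int Sd_\gamma c^2_\gamma\xi\,d\lambda$ we obtain, for every operator $S$,
$$\|S\|\le C_E\sup_{y,\gamma}\max(\|S_yd_\gamma\|,\|d_\gamma S_y\|).\tag{3}$$
Direct sums carry the $\ell^1$-norm on both components. We write $E^\infty$ for the sum of countably many copies of $E$.

Let $D(E)$ be the Banach algebra of equivariant operators $T$ with $[f,T]$ compact for all $f\in C_0(Z)$. Let $J(E)$ be the ideal of those $T$ for which all $fT$ and $Tf$ are compact. Products of functions from $C_0(P)$ and $C_0(Z)$ span a dense subspace of $C_0(\Omega)$, so these conditions then hold for $f\in C_0(\Omega)$ too.

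A **normalised cycle** is a graded module $E$ with an odd $T\in D(E)$ such that $T^2-1\in J(E)$. Applying $\rho_*$ gives a cycle for $KK_G^{\rm ban}(C_0(Z),B)$. An operator $S$ has *finite propagation* if for each $f\in C_c(Z)$ there is $g\in C_c(Z)$ with $Sf_\gamma=g_\gamma Sf_\gamma$ and $f_\gamma S=f_\gamma Sg_\gamma$ for all $\gamma$.

**Proposition 3.2.** *Every class in $KK_G^{\rm ban}(C_0(Z),B)$ is represented by a normalised cycle of finite propagation.*

*Proof.* Let $(E,T)$ be a cycle.

*Step 1: summability and equivariance.* Let $E^1$ be the fibrewise completion of the compactly supported vectors in $\|\cdot\|_1$. Its field structure is generated by the sections $f\xi$ with $f\in C_c(Z)$. It is a $G$-Banach $C_0(Z)$-$B$-pair with a canonical map $j\colon E^1\to E$. Estimate (2) has three consequences.

* $E^1$ is summable.
* Each $g\in C_c(Z)$ defines bounded operators $E\to E^1$ and $E^1\to E$. Hence, for $k\in\mathcal K(E)$, the operators $gkg$ on $E^1$ and on $E$ are jointly compact. The same holds on $r^*E$, with $g\in C_c(G\times_XZ)$.
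* An operator $S$ of finite propagation on the compactly supported vectors is bounded on $E^1$ if all $Sd_\gamma$ and $d_\gamma S$ are uniformly bounded on $E$.

By the last point, the formulas
$$T'=\int c_\gamma Tc_\gamma\,d\lambda(\gamma),\qquad T''=\int c_\gamma\,\gamma(T)\,c_\gamma\,d\lambda(\gamma)$$
define bounded operators of finite propagation on $E^1$. The operator $T''$ is equivariant.

Since $Z$ is σ-compact, there is a norm-continuous path $u_t\in C_c(Z)$, $0\le t<1$, with $0\le u_t\le1$ and $u_0=0$, which is eventually $1$ on each compact set. Put $v_t=(1-u_t^2)^{1/2}$, an element of the unitisation of $C_0(Z)$. On $E$ define
$$T_t=\int u_tc_\gamma\,T\,u_tc_\gamma\,d\lambda(\gamma)+v_tTv_t .$$
By (1), this path is bounded and norm-continuous, and $T_0=T$. Each $(E,T_t)$ is a cycle, because
$$T_t-T=\int u_tc_\gamma[T,u_tc_\gamma]\,d\lambda(\gamma)+v_t[T,v_t]$$
is compact.

For $f\in C_c(Z)$ and $t$ near $1$ we have $fT_t=fT'$ and $T_tf=T'f$. So each error $k$ of $T_t$ is eventually constant, satisfies $k=gkg$ for a compactly supported $g$, and agrees with the corresponding error of $T'$. Lemma 3.1 gives $(E,T)\sim(E^1,T')$.

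The operators $f(T''-T')$ and $(T''-T')f$ are Haar integrals of compactly supported compact operators. Hence $(E^1,T')\sim(E^1,T'')$.

*Step 2: localisation over $P$.* Let $\hat E$ be the pushout of $\rho^*E^1$ along the evaluation map $\rho^*B\to\hat B$. Its fibres are $\hat E_y=E^1_x\otimes_{B_x^+}\hat B_y^+$, where $x=\rho(y)$ and $+$ denotes unitisation. Summability passes to this projective tensor product, so $\hat E$ is a module.

Define $j\colon E^1\to\rho_*\hat E$ by $(j\xi)(y)=\xi\otimes1$. This section vanishes at infinity because $E^1$ is nondegenerate over $B$. We have $|\xi\rangle\langle\eta|\otimes1=|j\xi\rangle\langle j\eta|$. Therefore $(\hat E,T''\otimes1)$ is a normalised cycle, and by Lemma 3.1 it represents the given class. ∎

## 4. Central cycles and case (C)

In this section $P$ is proper. A **central cycle** consists of

* a graded nondegenerate $G\ltimes P$-Banach $\hat B$-pair $E$ that vanishes outside a $G$-compact set $F\subset P$, and
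* an odd equivariant operator $T$ with $f(T^2-1)$ compact for all $f\in C_c(P)$.

Letting $C_0(F)$ act by scalars on the fibres gives a class in $KK_G^{\rm ban}(C_0(F),B)$.

**Lemma 4.1.** *If $x\in K_0^{\rm top,ban}(G,B)$ is represented by a central cycle and $\mu_{\mathcal A}^B(x)=0$, then $x=0$.*

*Proof.* By Theorem A we may take $\mathcal A=L^1$. Let $U\supset F$ run over the open invariant subsets of $P$ with $G$-compact closure. Let $\hat B_U$ be the ideal of $\hat B$ obtained by replacing the fibres outside $U$ by zero, and put $B_U=\rho_*\hat B_U$. The algebras $L^1(G,B_U)$ form a directed family of closed ideals with dense union. So, as in the proof of [P1, Theorem 5.13],
$$K_0(L^1(G,B))=\varinjlim K_0(L^1(G,B_U)).$$

The central cycle defines classes $y_U\in K_0^{\rm top,ban}(G\ltimes\bar U,\hat B_U|_{\bar U})$. Their forgetful images $x_U\in K_0^{\rm top,ban}(G,B_U)$ are compatible and map to $x$, because pushout along the inclusions of these ideals does not change the pair $\rho_*E$. Hence $\mu(x_U)=0$ for large $U$.

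The forgetful map commutes with assembly when $G\ltimes\bar U$ carries the norm $\sup_x\int\sup_y|f(\gamma,y)|\,d\lambda^x(\gamma)$, and the two target algebras then coincide [P1, §5.3.1]. This norm dominates the norm of $L^1(G\ltimes\bar U)$. So the $L^1$-assembly map of $G\ltimes\bar U$ kills $y_U$. By (GJ), $y_U=0$, and therefore $x=0$. ∎

By Theorem A and Lemma 4.1, Theorem B follows once every class is represented by a central cycle.

*Proof of Theorem B in case (C).* Barycentres and geodesic homotopies show that the CAT(0) space $M$ is a model for $\underline EG$. So we may take $P=Z=M$ [P1, §5.3.2]. Let $(E,T)$ be a normalised cycle of finite propagation.

Let $\phi_t(y,z)$ be the constant speed geodesic from $z$ at $t=0$ to $y$ at $t=1$. It is $1$-Lipschitz in $z$. Let $f\in C_0(M)$ act on $(\rho_*E)[0,1]$ by the functions $g_t=f\circ\phi_t\in C_b(\Omega)$. At $t=0$ this is the given action, and at $t=1$ it is central. It remains to show, for $f$ Lipschitz and compactly supported, that $k_t=[g_t,T]$ and $k_t=g_t(T^2-1)$ are norm-continuous paths of compact operators.

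By finite propagation there is a Lipschitz function $d'\in C_c(M)$ such that the *pieces* $d_\gamma k_{t,y}$ and $k_{t,y}d_\gamma$ are supported in $\operatorname{supp}d'_\gamma$ and are unchanged when $g_t(y,\cdot)$ is replaced by $d'_\gamma g_t(y,\cdot)$. By Arzelà–Ascoli, the $\gamma^{-1}$-translates of the latter functions lie in a compact subset of $C_0(M)$. For $h$ in this set, the fibre norms of $[h,T]$ and $h(T^2-1)$ vanish at infinity uniformly in $h$.

Fix $\varepsilon>0$. By equivariance, the pieces have norm at most $\varepsilon$ unless $\gamma^{-1}y$ lies in a certain compact set. In that case $\operatorname{dist}(y,\phi_t(y,z))\le\operatorname{dist}(y,z)$ is uniformly bounded for $z\in\operatorname{supp}d'_\gamma$. The pieces then vanish unless $y$, and hence $\gamma$, lies in a fixed compact set.

By (3) there is therefore $e\in C_c(\Omega)$ with $\|(1-e)k_t\|\le C_E\varepsilon$ for all $t$. By finite propagation, $ek_t$ is unchanged when $g_t$ is replaced by $e'g_t$ for a suitable $e'\in C_c(\Omega)$. Since $e'g_t$ is a continuous path in $C_0(\Omega)$, the path $ek_t$ is continuous in $\mathcal K(E)$. Letting $\varepsilon\to0$ proves the claim. ∎

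## 5. Case (E)

Assume (E). The space $P$ need not be proper until the end of §5.5.

### 5.1 Rips complexes

For a compact set $L\subset V$, let $Z_L$ consist of all translates of probability measures carried by the sets $L\cap V_x$, with the vague topology. Write $z(v)$ for the mass of $z$ at $v$.

Since $V\to X$ is a local homeomorphism, the cardinalities $|L\cap V_x|$ have a bound $N$. For the same reason $(z,v)\mapsto z(v)$ is continuous on $Z_L\times_XV$, and hence the action on $Z_L$ is continuous. The measures carried by $L$ form a compact set. By properness of $V$, the measures charging a given compact subset of $V$ lie in a compact subset of $Z_L$ and are all carried by one compact subset of $V$.

It follows that $Z_L$ is locally compact, proper and $G$-compact. It also has the following local description.

**(Loc)** Over a small neighbourhood of any point of $X$, the elements of a given compact subset of $Z_L$ are carried by finitely many disjoint local sections of $V$, with continuously varying weights.

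Every proper $G$-compact space $Z$ maps to some $Z_L$. Indeed, choose $\theta\in C_c(V)_+$ with fibre sums $1$ over the image of $\operatorname{supp}c$, and send $z$ to the measure $v\mapsto\int c_\gamma(z)^2\theta(\gamma^{-1}v)\,d\lambda(\gamma)$. So from now on $Z=Z_L$.

Let $m_1(z)\ge m_2(z)\ge\cdots$ be the weights of $z$, so that $m_{N+1}=0$. These functions are invariant, and they are continuous by (Loc). For $\emptyset\ne I\subset\{1,\dots,N\}$ put
$$W_I=\{z: m_k(z)>m_{k+1}(z)\text{ for all }k\in I\}.$$
These open invariant sets cover $Z$, and $W_I\cap W_{I'}=W_{I\cup I'}$.

For $z\in W_I$, let $\beta(z)$ be the average over $k\in I$ of the uniform measures on the $k$ heaviest atoms of $z$. Then $\beta$ is an equivariant retraction of $W_I$ onto a subset $Y=Y_I$, and the segment from $z$ to $\beta(z)$ lies in $W_I$. All weights of points of $Y$ are multiples of $1/(|I|\,N!)$.

### 5.2 Truncation and Mayer–Vietoris sequences

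For $n>N$ and finitely supported $\alpha\colon V_x\to\{0,\dots,n\}$, put
$$p_\alpha(z)=\prod_{v\in V_x}\max\big(0,\,1-|nz(v)-\alpha(v)|\big).$$
These functions form a locally finite partition of unity on $Z_x$, and $G$ permutes them. They have compact supports because $p_0=0$. Define, fibrewise,
$$\tau_n(T)=\sum_\alpha p_\alpha^{1/2}Tp_\alpha^{1/2}.$$
The sum is finite on compactly supported vectors.

**Lemma 5.1.** *For $T\in D(E)$ we have $\|\tau_nT\|\le2\|T\|$ and $\tau_nT-T\in J(E)$. Moreover, $\|[f,\tau_nT]\|\to0$ for every $f\in C_0(Z)$.*

*Proof.* The bound is (1), and equivariance is clear.

Let $f\in C_c(Z)$. By (Loc) and a partition of unity on $X$, the operator $f\tau_n(T)$ is a finite sum $\sum fg_iTg_i$ with $g_i\in C_c(Z)$ and $\sum fg_i^2=f$. The same holds for $\tau_n(T)f$. So $\tau_n(T)$ is a continuous field, and $f(\tau_nT-T)=\sum fg_i[T,g_i]$ is compact, as is $(\tau_nT-T)f$.

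Weights vary by at most $2/n$ on the support of $p_\alpha$. By compactness, the oscillation of $f\in C_0(Z)$ on these supports is at most some $\omega_n$, independent of $x$ and $\alpha$, with $\omega_n\to0$. In the $\alpha$-th term of the commutator, subtract from $f$ one of its values on $\operatorname{supp}p_\alpha$. Then (1) gives $\|[f,\tau_nT]\|\le4\omega_n\|T\|$. ∎

Put $Q(E)=D(E)/J(E)$. Let $\chi$ belong to $C(Z/G)$ or to $C_0(\Omega/G)$, and let $f\in C_0(Z)$. Then $f\chi$ belongs to $C_0(Z)$ or, by properness of $Z$, to $C_0(\Omega)$. The identity $f[\chi,T]=[f\chi,T]-[f,T]\chi$ and its mirror image show that $\chi$ is central in $Q(E)$.

For an open invariant set $W\subset Z$ define the ideals
$$Q_W(E)=\overline{C_c(W/G)\,Q(E)},\qquad Q^c_W(E)=\overline{C_c((P\times_XW)/G)\,Q(E)}.$$
Thus $Q_Z=Q$, and we write $Q^c=Q^c_Z$. Below, $R$ stands for $Q$ or $Q^c$, and $\mathcal F_W$ is the function algebra used to define $R_W$.

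An *embedding* $E\to E'$ is a pair of equivariant operators $i\colon E\to E'$ and $p\colon E'\to E$ that commute with $C_0(Z)$ and satisfy $pi=1$. It induces the homomorphism $T\mapsto iTp$. Two embeddings induce the same map in K-theory, since they are conjugate in $2\times2$ matrices by
$$\begin{pmatrix}1-i_0p_0&i_0p_1\\ i_1p_0&1-i_1p_1\end{pmatrix}.$$
We may therefore form the directed limit over all modules, in a fixed universe:
$$\mathbf K_*(R_W)=\varinjlim_EK_*(R_W(E)).$$

Cohen factorisation and partitions of unity give $R_{W\cup W'}=R_W+R_{W'}$. Approximate units give $R_{W\cap W'}=R_W\cap R_{W'}$. So $W\mapsto\mathbf K_*(R_W)$ has Mayer–Vietoris sequences. The five lemma and induction on the number of sets yield the following principle.

**(MV)** A transformation that is compatible with Mayer–Vietoris sequences and bijective for every $W_I$ is bijective for every union of sets $W_I$, in particular for $Z$.

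### 5.3 Homotopy invariance

For a $G$-map $\phi\colon Z\to Z$, let $\phi_*E$ be $E$ with $f$ acting as $f\circ\phi$. By the argument for (2), this is a module, and its summability constant is uniformly bounded along a homotopy. If $\phi(W)\subset W$, the identity on operators induces $\phi_*\colon R_W(E)\to R_W(\phi_*E)$.

**Proposition 5.2.** *Let $\phi_t\colon Z\to Z$ be a $G$-homotopy with $\phi_t(W)\subset W$. Then $\phi_{0*}=\phi_{1*}$ on $\mathbf K_*(R_W)$.*

*Proof.* Fix a module $E$ and $a\in K_*(R_W(E))$. For a nonempty countable set $\Lambda$, let $\mathfrak D_\Lambda$ be the closure, in the supremum norm, of the algebra of bounded families $(T_i)_{i\in\Lambda}$ in $D(E)$ such that

1. all $T_i$ have the same image in $Q(E)$;
2. $i\mapsto\|[f,T_i]\|$ vanishes at infinity for every $f\in C_0(Z)$;
3. for some $\chi\in\mathcal F_W$ we have $T_i=\chi T_i=T_i\chi$ for all $i$.

The common image defines a homomorphism $q\colon\mathfrak D_\Lambda\to R_W(E)$. An element of $\mathcal F_WQ(E)$ with representative $T$ lifts to $(\chi\,\tau_{n(i)}(T)\,\chi)_i$, where $n(i)\to\infty$ and $\chi\in\mathcal F_W$ is a suitable function with $0\le\chi\le1$. This lift has norm at most $2\|T\|$. Since such elements are dense, $q$ is onto.

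Let $\mathfrak M_k\subset M_k(\mathfrak D_\Lambda)$ consist of the matrices whose off-diagonal entries lie in $\ker q$. It is the pullback of
$$M_k(\mathfrak D_\Lambda)\to M_k(R_W(E))\leftarrow R_W(E)^k.$$
The second arrow is onto in K-theory. So the Mayer–Vietoris sequence of the pullback gives
$$K_*(\mathfrak M_k)\cong\Big\{(b;a_1,\dots,a_k)\in K_*(\mathfrak D_\Lambda)\oplus K_*(R_W(E))^k:\ q_*b=\sum a_j\Big\}.\tag{4}$$

Let $t_1,\dots,t_k\colon\Lambda\to[0,1]$ be functions whose differences vanish at infinity. The algebra $\mathfrak M_k$ acts, diagonally in $i$, on the module
$$F=\bigoplus_{i\in\Lambda}\bigoplus_{j=1}^k(\phi_{t_j(i)})_*E.$$
The entries of a commutator with $f\in C_0(Z)$ have the form
$$(f\circ\phi_{t_j(i)})\,T_i-T_i\,(f\circ\phi_{t_l(i)}).$$
They are compact: for $j=l$ because $T_i\in D(E)$, and for $j\ne l$ because $T_i\in J(E)$. Their norms vanish at infinity in $i$, by condition 2 and the continuity of the path $t\mapsto f\circ\phi_t$ in $C_0(Z)$. So $\mathfrak M_k$ maps to $D(F)$.

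For each $\chi\in\mathcal F_W$ there is $\chi'\in\mathcal F_W$ with $\chi'\circ\phi_t=1$ on $\operatorname{supp}\chi$ for all $t$. By condition 3 we therefore get a homomorphism $\mathfrak M_k\to R_W(F)$.

For $k=2$, let $\Delta_\Lambda(t_1,t_2)\in\mathbf K_*(R_W)$ be the image of $(0;a,-a)$. The naturality of (4) gives three properties.

* $\Delta$ is invariant under reindexing and additive for a decomposition $\Lambda=\Lambda_1\sqcup\Lambda_2$.
* $\Delta_\Lambda(t_1,t_3)=\Delta_\Lambda(t_1,t_2)+\Delta_\Lambda(t_2,t_3)$. This is the identity $(0;a,0,-a)=(0;a,-a,0)+(0;0,a,-a)$ for $k=3$.
* If $\Lambda$ is a point, then $\Delta_\Lambda(t_1,t_2)=\phi_{t_1*}a-\phi_{t_2*}a$, because the off-diagonal entries vanish in $Q(F)$.

Now let $\Lambda$ be the set of all dyadic intervals $[k2^{-n},(k+1)2^{-n}]\subset[0,1]$. Let $t_1,t_2,t_3$ be the left endpoint, the midpoint and the right endpoint. Every interval except $[0,1]$ is a half of exactly one dyadic interval. Hence
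$$\Delta_\Lambda(t_1,t_3)=\Delta_\Lambda(t_1,t_2)+\Delta_\Lambda(t_2,t_3)=\Delta_{\Lambda\setminus\{[0,1]\}}(t_1,t_3).$$
By additivity, the contribution of $[0,1]$ is zero. That contribution is $\phi_{0*}a-\phi_{1*}a$. ∎

### 5.4 The local computation

Fix $W=W_I$ and $Y=Y_I$. A *$Y$-module* is a module whose representation factors through a $G$-compact subset of $Y$. For such a module $F$ we have $R_W(F)=R(F)$. Write $\mathbf K^Y_*$ for the limit over $Y$-modules.

**Lemma 5.3.** *The natural map $\Phi\colon\mathbf K^Y_*(R)\to\mathbf K_*(R_W)$ is bijective.*

*Proof.* Let $W'$ run over the open invariant sets with closure in $W$. By continuity of K-theory, $\mathbf K_*(R_W)=\varinjlim\mathbf K_*(R_{W'})$.

For a module $E$, let $E'$ be the fibrewise closure of $C_c(W'/G)E$. Each $\chi\in C_c(W'/G)$ with $0\le\chi\le1$ gives contractive operators in both directions between $E$ and $E'$. Multiplication by these operators moves an element $a=\chi a$ between the four corners of $R_{W'}(E\oplus E')$, independently of the choice of $\chi$. Such elements are dense, so
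$$R_{W'}(E\oplus E')\cong M_2(R_{W'}(E)).$$
The resulting isomorphism $R_{W'}(E)\cong R_{W'}(E')$ therefore preserves classes in $\mathbf K_*(R_{W'})$.

Choose $\psi\in C_c(W/G)$ with $0\le\psi\le1$ and $\psi=1$ on $W'$, and put
$$\phi_t(z)=(1-t\psi(z))\,z+t\psi(z)\,\beta(z).$$
This is a $G$-homotopy of $Z$ preserving $W$. The module $\phi_{1*}E'=\beta_*E'$ is a $Y$-module. The homomorphisms
$$R_{W'}(E)\cong R_{W'}(E')\to R(\beta_*E')$$
are compatible with embeddings. In K-theory they are also compatible with enlarging $W'$. This follows from the same matrix argument, since the operators $\chi$ intertwine the representations pushed forward by $\beta$.

We obtain a map $\Psi\colon\mathbf K_*(R_W)\to\mathbf K_*^Y(R)$. Proposition 5.2 gives $\Phi\Psi=1$. If $F$ is a $Y$-module and $W'$ is large, then $\beta_*F'=F$. So $\Psi\Phi=1$. ∎

Let $A(F)$ be the algebra of equivariant operators on $F$ that commute with $C_0(Z)$. Put $A^0(F)=A(F)\cap J(F)$ and $A^c(F)=\overline{C_c(\Omega/G)A(F)}$.

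**Proposition 5.4.** *There are isomorphisms*
$$\mathbf K_{*+1}(Q^c_{W_I})\cong\mathbf K^Y_*(A^0)\cong\mathbf K_{*+1}(Q_{W_I}),$$
*whose composite is induced by inclusion. Consequently $\mathbf K_*(Q^c)\to\mathbf K_*(Q)$ is bijective.*

*Proof.* Let $F$ be a $Y$-module, and let $n>N$ be a multiple of $|I|\,N!$. On $Y_x$, each $p_\alpha$ is either zero or the indicator function of the single point $\alpha/n$. So $\tau_n$ maps $D(F)$ into $A(F)$. By Lemma 5.1, $A(F)\to Q(F)$ is onto.

Next we show $A^0(F)\subset A^c(F)$. Let $T\in A^0(F)$ and $\varepsilon>0$. Since $Td$ is compact, $\|(Td)_y\|\le\varepsilon$ for $y$ outside a compact set $K\subset P$. Choose $\chi\in C_c(\Omega/G)$ with $0\le\chi\le1$ and $\chi=1$ on $K\times_X\operatorname{supp}d$. Then $\|(1-\chi)Td\|\le\varepsilon$. Equivariance and (3) give $\|(1-\chi)T\|\le C_F\varepsilon$, as required.

We thus have compatible extensions
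$$0\to A^0(F)\to A^c(F)\to Q^c(F)\to0,\qquad 0\to A^0(F)\to A(F)\to Q(F)\to0.$$
The infinite repeat $T\mapsto T^\infty$ maps $A(F)$ to $A(F^\infty)$ and $A^c(F)$ to $A^c(F^\infty)$. The shift identifies $T\oplus T^\infty$ with $T^\infty$. Hence $\mathbf K^Y_*(A)=\mathbf K^Y_*(A^c)=0$, and both boundary maps are isomorphisms in the limit. Now apply Lemma 5.3, and then (MV). ∎

### 5.5 Proof of Theorem B in case (E)

Let $u\in Q(E)$ be invertible, and choose lifts $U$ of $u$ and $U'$ of $u^{-1}$. Then
$$\Big(E\oplus E,\ \begin{pmatrix}0&U'\\U&0\end{pmatrix}\Big)$$
is a normalised cycle. By §3.1, its class does not depend on the lifts and is unchanged under embeddings. Paths of invertibles lift to operator homotopies. So we get a homomorphism
$$\kappa\colon\mathbf K_1(Q)\to KK^{\rm ban}_G(C_0(Z),B).$$

Conversely, let $(E_+\oplus E_-,T)$ be a normalised cycle on $E=E_+\oplus E_-$. Shifts identify both $E_+\oplus E^\infty$ and $E_-\oplus E^\infty$ with $E^\infty$. The operator $T|_{E_+}\oplus1$ then becomes an invertible element of $Q(E^\infty)$. Denote its class by $\nu(E,T)$. We have only added a cycle with vanishing errors, so $\kappa\nu(E,T)=[E,T]$. By Proposition 3.2, $\kappa$ is onto.

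Now suppose that $P$ is proper, and let $x\in KK_G^{\rm ban}(C_0(Z),B)$. By Proposition 5.4, $x=\kappa(1+a)$ with $a\in Q^c(E)$ for some module $E$. After a small perturbation, $a=\chi a$ for some $\chi\in C_c(\Omega/G)$. The inverse $1+a'$ then also satisfies $a'=\chi a'$. So we can choose lifts of the form $U=1+\chi S\chi$ and $U'=1+\chi S'\chi$. Let $T$ be the resulting odd operator.

Choose $\chi_1\in C_c(\Omega/G)$ with $\chi_1\chi=\chi$. Let $\Sigma\subset\Omega$ be its support, a proper $G$-compact space, and let $E_0$ be the fibrewise closure of $\chi_1E$. The operator $T$ restricts to $E_0\oplus E_0$, and each of its errors satisfies $k=\chi_1k\chi_1$. By Lemma 3.1, the restriction still represents $x$.

The action of $C_0(\Omega)$ on $E_0$ factors through $C_0(\Sigma)$. So the restriction defines a class in $KK^{\rm ban}_G(C_0(\Sigma),B)$. Its pushforward along $\Sigma\to Z$ is $x$. Its pushforward along $\Sigma\to\operatorname{pr}_P(\Sigma)$ is a central cycle. The two pushforwards have the same image in $K_0^{\rm top,ban}(G,B)$. Lemma 4.1 and Theorem A finish the proof. ∎

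## 6. Proof of Theorem C

Let $G$ be a countable discrete group. We apply §5 with $V=G$ and $P$ a point. Both versions of topological K-theory are limits over the complexes $Z=Z_L$. Put
$$h_*(W;B)=\mathbf K_{*+1}(Q_W).$$
Pushout of pairs preserves summability. So $h_*(W;\cdot)$ is a functor, and $\kappa$ and the Mayer–Vietoris sequences are natural.

We need a known form of Morita invariance, and include a short proof. Call an idempotent multiplier $p$ of a Banach algebra $\mathcal L$ *full* if $\mathcal Lp\mathcal L$ has dense span.

**Lemma 6.1.** *If $p$ is full, then $p\mathcal Lp\to\mathcal L$ is an isomorphism in K-theory.*

*Proof.* By density, every class in $K_1(\mathcal L)$ has the form $[1+ab]$, with $a$ a matrix over $\mathcal Lp$ and $b$ a matrix over $p\mathcal L$. It equals $[1+ba]$, which comes from $p\mathcal Lp$. By suspension, the map is onto in both degrees.

Apply this surjectivity to the mapping cone of $p\mathcal Lp\to\mathcal L$. There $p$ is again full, and its corner is contractible. So the mapping cone has zero K-theory. ∎

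### Part (1)

The set $Y_I$ is a finite union of discrete orbits $Gy$ with finite stabilisers $G_y$. By summability, a $Y_I$-module is isomorphic to the $\ell^1$-sum of its parts $F_y$ at the points of $Y_I$. Thus
$$A^0(F)=\bigoplus_{[y]\in Y_I/G}\mathcal K(F_y)^{G_y},$$
and every choice of nondegenerate $G_y$-Banach $B$-pairs $F_y$, one for each orbit, occurs.

For a finite subgroup $H$ and such a pair $F$, form the linking algebra
$$\mathcal L=\ell^1\Big(H,\begin{pmatrix}B&F^<\\F^>&\mathcal K(F)\end{pmatrix}\Big),$$
with canonical multipliers $w_h$, $h\in H$. The idempotent $\operatorname{diag}(1,0)$ is full, with corner $\ell^1(H,B)$. The idempotent $p=\operatorname{diag}(0,1)\,|H|^{-1}\sum_hw_h$ has corner $\mathcal K(F)^H$. It is full whenever $F$ has the summand $\mathbb C[H]\otimes B$, because then
$$(\delta_g\otimes b)\,p\,(\delta_1\otimes b')=|H|^{-1}\,b\,g(b')\,w_g.$$
Such $F$ are cofinal. So Lemma 6.1 and Proposition 5.4 give an isomorphism, natural in $B$,
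$$h_*(W_I;B)\cong\bigoplus_{[y]\in Y_I/G}K_*(\ell^1(G_y,B)).\tag{5}$$

By (MV), $h_*(W;\cdot)$ has both properties in Theorem C(1) whenever $W$ is a union of sets $W_I$. For split exactness, apply (MV) to the sum of the maps induced by the ideal inclusion and the section. In particular, $h_*(W;\cdot)$ inverts the constant inclusion $B\to B[0,1]$, so it is homotopy invariant.

It remains to show that the surjection $\kappa\colon h_0(Z;B)\to KK_G^{\rm ban}(C_0(Z),B)$ is injective. For an arbitrary cycle put $\bar\nu(E,T)=\nu(E^1,T'')$, in the notation of Proposition 3.2.

This construction commutes with pushout along a homomorphism $\varphi$. Indeed, $\varphi_*(E^1)$ and $(\varphi_*E)^1$ are summable completions of the same compactly supported vectors. By (2), their norms are uniformly equivalent on vectors supported in translates of a compact set. So the two pairs are isomorphic, and the isomorphism matches the operators. Since $h_0(Z;\cdot)$ is homotopy invariant, $\bar\nu$ is well defined on $KK_G^{\rm ban}(C_0(Z),B)$.

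For a normalised cycle we have $E^1\cong E$ and $T''-T\in J(E)$. Hence $\bar\nu\kappa[u]$ differs from $[u]$ only by the class of a product of shifts. That product commutes with $C_0(Z)$, so its class vanishes by the infinite repeat argument. Thus $\bar\nu\kappa=1$, and $\kappa$ is an isomorphism. ∎

### Part (2)

Repeat the constructions of §§5.2–5.4 for countably generated $G$-Hilbert $C$-modules with nondegenerate covariant representations of $C_0(Z)$, using Hilbert direct sums. Summability entered those arguments only through the inclusion $A^0\subset A^c$, which is trivial when $P$ is a point. We obtain groups $h_*^{\rm Hilb}(W;C)$. They satisfy (5), by the same linking algebra argument.

Regard a Hilbert module $E$ as a pair. For $T\in D(E)$, the operator $T''=\sum_g c_gTc_g$ has finite propagation and differs from $T$ by an element of $J(E)$. An element of $J(E)$ of finite propagation belongs to $J(E^1)$, by the consequences of (2) listed in Proposition 3.2. So $T\mapsto T''$ defines a bounded $C(Z/G)$-linear homomorphism $Q(E)\to Q(E^1)$.

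On $Y_I$-modules this construction fixes the elements of $A(E)$ and identifies $A^0(E)$ with $A^0(E^1)$. It therefore respects (5). By (MV), $h_0^{\rm Hilb}(Z;C)\cong h_0(Z;C)$.

Applying the formula for $\kappa$ to unitaries gives the first map in
$$h_0^{\rm Hilb}(Z;C)\to KK^G(C_0(Z),C)\to KK^{\rm ban}_G(C_0(Z),C).$$
This map is onto, since Kasparov cycles over a proper $G$-compact space can be made nondegenerate, self-adjoint and equivariant. By Proposition 3.2, the composite is the isomorphism above followed by $\kappa$, so it is bijective. Hence the second map is bijective. Pass to the limit over $L$. ∎

### Part (3)

Fix $B$ and $\mathcal A$. For a separable $G$-C\*-algebra $C$ put
$$\mathsf F(C)=K_*^{\rm top,ban}(G,C\hat\otimes B),\qquad\mathsf F'(C)=K_*(\mathcal A(G,C\hat\otimes B)),$$
where $\hat\otimes$ is the projective tensor product. By part (1) and Lemma 6.1, both functors are homotopy invariant and split exact, and both invert inclusions of full invariant corners.

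By the universal property of equivariant KK-theory [Th, Me], such functors factor uniquely through $KK^G$. Natural transformations between them commute with all $KK^G$-morphisms, as one sees by applying the same property to functors with values in arrows of abelian groups. This applies to $\mu\colon\mathsf F\to\mathsf F'$. It also applies to the functors $h_*(W;\,\cdot\,\hat\otimes B)$, for unions $W$ of sets $W_I$, and to their Mayer–Vietoris maps.

**Claim.** *If $C$ is proper, then $\mu\colon\mathsf F(C)\to\mathsf F'(C)$ is bijective.*

The algebra $D=C\hat\otimes B$ is a $G$-$C_0(M)$-Banach algebra for a second countable proper $G$-space $M$. It need not be the section algebra of a field. Its Gelfand transform $D'=\mathfrak G(D)$, however, is a proper $G$-Banach algebra with the same fibres [P1, §§1.3 and 5.3.3].

For open $O\subset M$ write $D_O=\overline{C_0(O)D}$. If $O$ is invariant under a finite subgroup $H$, then
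$$\ell^1(H,D_O)\to\ell^1(H,D'_O)\tag{6}$$
is a homomorphism of $C_0(O/H)$-Banach algebras that is bijective on fibres. Over a second countable base, such a map is a K-theory isomorphism [P1, Proposition 1.14]. Taking $O=M$ and using part (1), we see that $D\to D'$ is an isomorphism on $K_*^{\rm top,ban}(G,\cdot)$.

Suppose that $U=GO\cong G\times_HO$. Then the indicator function of $O$ is a full idempotent multiplier of $\mathcal A(G,D_U)$, with corner $\ell^1(H,D_O)$. The same holds for $D'$. By (6) and Lemma 6.1, $\mathcal A(G,D_U)\to\mathcal A(G,D'_U)$ is a K-theory isomorphism.

Sets $U$ of this form cover $M$, and their open invariant subsets have the same form. Moreover, $\mathcal A(G,D_U)=\overline{C_0(U/G)\mathcal A(G,D)}$. Mayer–Vietoris sequences and continuity therefore show that $\mathcal A(G,D)\to\mathcal A(G,D')$ is a K-theory isomorphism. The claim now follows from Theorem B for $D'$.

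A γ-element is a product $\gamma_G=\eta\otimes_C\alpha$, where $C$ is separable and proper, $\eta\in KK^G(\mathbb C,C)$ and $\alpha\in KK^G(C,\mathbb C)$, whose restriction to every finite subgroup is $1$. As functors of the C\*-algebra, the summands in (5) factor through the categories $KK^{G_y}$. So $\gamma_G$ acts on them as the identity, and by (MV) it acts bijectively on $\mathsf F(\mathbb C)$.

Hence $\eta_*\colon\mathsf F(\mathbb C)\to\mathsf F(C)$ is injective. Since $\eta_*\mu=\mu\eta_*$, the claim shows that $\mu^B_{\mathcal A}$ is injective.

If $G$ is a-T-menable, it has a γ-element equal to $1$ [HK]. Then $\alpha_*\colon\mathsf F'(C)\to\mathsf F'(\mathbb C)$ is onto. Since $\mu\alpha_*=\alpha_*\mu$, the claim shows that $\mu^B_{\mathcal A}$ is onto as well. ∎

## References

* [CEM] J. Chabert, S. Echterhoff, R. Meyer, *Deux remarques sur l'application de Baum–Connes*, C. R. Acad. Sci. Paris 332 (2001).
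* [CEO1] J. Chabert, S. Echterhoff, H. Oyono-Oyono, *Shapiro's lemma for topological K-theory of groups*, Comment. Math. Helv. 78 (2003).
* [CEO2] J. Chabert, S. Echterhoff, H. Oyono-Oyono, *Going-down functors, the Künneth formula, and the Baum–Connes conjecture*, Geom. Funct. Anal. 14 (2004).
* [HK] N. Higson, G. Kasparov, *E-theory and KK-theory for groups which act properly and isometrically on Hilbert space*, Invent. Math. 144 (2001).
* [HR] N. Higson, J. Roe, *Analytic K-Homology*, Oxford University Press, 2000.
* [L1] V. Lafforgue, *K-théorie bivariante pour les algèbres de Banach et conjecture de Baum–Connes*, Invent. Math. 149 (2002).
* [L2] V. Lafforgue, *K-théorie bivariante pour les algèbres de Banach, groupoïdes et conjecture de Baum–Connes*, J. Inst. Math. Jussieu 6 (2007).
* [Me] R. Meyer, *Equivariant Kasparov theory and generalized homomorphisms*, K-Theory 21 (2000).
* [P1] W. Paravicini, *A generalised Green–Julg theorem for proper groupoids and Banach algebras*, arXiv:0902.4365. Numbering refers to this version. The main results appeared in J. Noncommut. Geom. 7 (2013), 149–190 and 191–202.
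* [P2] W. Paravicini, *Induction for Banach algebras, groupoids and $KK^{\rm ban}$*, arXiv:0902.4199.
* [P3] W. Paravicini, *The Bost conjecture, open subgroups and groups acting on trees*, arXiv:0902.4339.
* [P4] W. Paravicini, *KK-Theory for Banach Algebras and Proper Groupoids*, PhD thesis, Münster, 2007.
* [P5] W. Paravicini, *kk-theory for Banach algebras II: Equivariance and Green–Julg type theorems*, arXiv:1408.2878.
* [Pi] G. Pisier, *Grothendieck's theorem, past and present*, Bull. Amer. Math. Soc. 49 (2012).
* [QR] Y. Qiao, J. Roe, *On the localization algebra of Guoliang Yu*, Forum Math. 22 (2010).
* [RS] J. Roe, P. Siegel, *Sheaf theory and Paschke duality*, J. K-Theory 12 (2013).
* [T] J.-L. Tu, *The coarse Baum–Connes conjecture and groupoids II*, arXiv:1005.0407.
* [Th] K. Thomsen, *The universal property of equivariant KK-theory*, J. Reine Angew. Math. 504 (1998).
* [Y] G. Yu, *Localization algebras and the coarse Baum–Connes conjecture*, K-Theory 11 (1997).
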